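# Choice functions and well orders on trees: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lifsches and Shelah determined which trees have a choice function definable in monadic second-order logic with parameters, and showed that each such tree has a definable well ordering. We give a short, self-contained proof. Its only logical tool is that parts of a structure may be replaced by equivalent parts. The Gurevich–Shelah theorem on the binary tree is obtained as a special case, without forcing or automata.

## 0. Introduction

The uniformization problem asks whether a definable relation contains a definable function with the same domain. In monadic second-order logic, where one quantifies over points and over arbitrary sets of points, the first relation to consider is membership.

Let $T$ be a tree and $\bar P$ a finite list of subsets of $T$. A monadic formula $\varphi(x,X,\bar P)$ *defines a choice function* if, for each nonempty $X\subseteq T$, it holds for exactly one $x$, and this $x$ belongs to $X$. A tree is *tame* if its splitting and the Hausdorff degrees of its branches have a finite bound (Definition 1.3), and *wild* otherwise. We prove the main theorem of [LiSh].

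**Theorem.** *A tree that is wild or embeds $2^{<\omega}$ has no choice function definable by a monadic formula with parameters. Every other tree has a well ordering definable by such a formula.*

The proof in [LiSh] uses separate composition theorems for chains, successors, branches and embeddings, and different Ramsey arguments for dense and scattered chains. For trees embedding $2^{<\omega}$ it imports the forcing proof of Gurevich and Shelah [GuSh]. The simplest earlier proof we know for $2^{<\omega}$ itself is that of Carayol and Löding ([CL], see also [CLNW]). It rests on the translation of monadic formulas into tree automata.

Here one elementary composition theorem serves throughout (§1). One short induction covers both dense and scattered chains (§§2, 3). A lemma about maps of a finite set handles all trees embedding $2^{<\omega}$ (§4). The well ordering is built without completions, and is first-order in its parameters (§5). We work in ZFC and quote only Ramsey's theorem for pairs and the orbit-counting lemma.

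Several ideas are borrowed. Partial theories and their composition come from [Sh]. The search for a homogeneous copy of $\mathbb Z$ and the decomposition of a tame tree into branches come from [LiSh]. Automorphisms are a familiar obstacle to choice (see [MS]), and the descent through idempotents in 2.3 is in the style of factorization theorems such as [Co]. The operations in §4 adapt those of thin algebras [BIS], and that proof ends with pumping, as does the one in [CL]. Lemma 4.1 combines the invariant orders used to synchronize automata ([Tr], [Vo]) with the minimal images used in finite algebra [HM].

## 1. Trees and composition

**Definition 1.1.** A *tree* is a partial order in which the points below any given point form a chain. A *branch* is a maximal chain. An *initial segment* is a downward closed chain, possibly empty. We write $T_{\ge x}$ for $\{y:y\ge x\}$, and $T_{>A}$ for the set of points strictly above all of $A$.

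On an upward closed set $W$, having a common lower bound in $W$ is an equivalence relation. Its classes are the *components* of $W$. A *cone* is an upward closed set with exactly one component. Thus components are cones.

**Fact 1.2.** *Let $U$ be a cone.*

(a) *A point $z\notin U$ comparable with some point of $U$ lies below all of $U$. Such points form an initial segment, called the* base *of $U$.*

(b) *The cones with base $A$ are exactly the components of $T_{>A}$.*

(c) *A branch of $U$ is downward closed in $U$, and its upward closure is $U$.*

**Proof.** (a) We have $z<x$ for some $x\in U$. Given $y\in U$, take $w\le x,y$ in $U$. Then $z,w$ are comparable and $w\not\le z$, so $z<y$.

(b) Let $U$ be a component of $T_{>A}$. Its base includes $A$. Any further point of the base would lie in $T_{>A}$, hence in $U$, which is impossible. Conversely, a cone $U$ with base $A$ lies in a component $U'$ of $T_{>A}$. Any $y\in U'$ shares a lower bound $w\in U'$ with a point of $U$. Since $w\notin A$, we get $w\in U$ and $y\in U$.

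(c) The first assertion follows from maximality. The second follows by taking common lower bounds. ∎

**Definition 1.3.** For a chain $C$, write $\operatorname{Hdeg}C\le0$ if $C$ is finite. Write $\operatorname{Hdeg}C\le k+1$ if $C$ is an ordered sum of chains of degree $\le k$ over a well ordered or inversely well ordered index set. These properties pass to subchains. We write $\operatorname{Hdeg}C>k$ whenever $\operatorname{Hdeg}C\le k$ fails.

A tree is *tame* if, for some $d,k<\omega$, at most $d$ cones share any one base and every branch has degree $\le k$. Otherwise it is *wild*.

This agrees with [LiSh, 4.2]. By 1.2(b), the cones with base $A$ are the classes of the relation $\sim^1_A$ counted there. Branches embedding $\mathbb Q$, listed there separately, have no finite degree: in any sum of the above kind that embeds $\mathbb Q$, some summand embeds $\mathbb Q$.

**Definition 1.4.** A nonempty $D\subseteq T$ is *perfect* if each of its points lies below two incomparable points of $D$. Thus $T$ embeds $2^{<\omega}$ as a partial order if and only if it has a perfect subset.

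**Definition 1.5.** A *structure* is a set, possibly empty, with a binary relation $<$ and a finite list of unary predicates. The *colour* of a point records which predicates contain it. Let $\operatorname{Th}^0(M)$ be the set of atomic types of pairs $(x,y)\in M^2$, including those with $x=y$, and let
$$\operatorname{Th}^{n+1}(M)=\{\operatorname{Th}^n(M,Q):Q\subseteq M\}.$$
Write $M\equiv_n M'$ if the $n$-theories agree. A distinguished point is treated as a singleton predicate.

The usual properties follow at once by induction. For a fixed number of predicates there are finitely many $n$-theories. Each monadic formula is decided by the $n$-theory for all large $n$. The relation $\equiv_n$ survives deleting predicates or adding empty ones, and is implied by $\equiv_{n+1}$.

A *sum* of structures $M_i$ ($i\in I$) is their disjoint union, with $<$ extended by a *rule*. For $x\in M_i$, $y\in M_j$ and $i\ne j$, the rule decides $x<y$ from $i$, $j$ and the colours of $x,y$. When describing a rule we list only the relations that hold. A rule may use auxiliary predicates. These are empty where not specified and are deleted afterwards.

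**Theorem 1.6 (composition).** *If $M_i\equiv_n M_i'$ for all $i$, then the sums of the two families under the same rule are $n$-equivalent.*

**Proof.** Let $n=0$. A pair inside one summand is matched by hypothesis. A pair from two summands is matched by points of the same colours in the corresponding summands.

For $n+1$, let $Q$ be a subset of the first sum. Choose $Q_i'$ with $(M_i,Q\cap M_i)\equiv_n(M_i',Q_i')$. By induction $\bigcup_iQ_i'$ matches $Q$. The other direction is symmetric. ∎

## 2. Linear orders

This section is purely combinatorial. We first well order the *cuts*, that is, the initial segments, of a chain of finite degree.

Let $\lambda$ label the points of a chain by finitely many natural numbers. For cuts $I\subsetneq J$, put $I<_\lambda J$ if the largest label in $J\setminus I$ is even, and $J<_\lambda I$ if it is odd. This is a linear order. Indeed, cuts $I\subsetneq J\subsetneq K$ cannot form a cycle, since the largest label in $K\setminus I$ is that of $J\setminus I$ or that of $K\setminus J$.

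**Claim 2.1.** *If $\operatorname{Hdeg}C\le k$, then $<_\lambda$ is a well order for some $\lambda:C\to\{0,\dots,2k\}$.*

**Proof.** The case $k=0$ is clear. For the step from $k$ to $k+1$, write $C=\sum_{i\in W}C_i$ with nonempty summands, labelled by the induction hypothesis. Pick $c_i\in C_i$. Relabel every $c_i$ with $2k+2$ if $W$ is well ordered, and with $2k+1$ otherwise.

Suppose $I_0>_\lambda I_1>_\lambda\cdots$. The cuts $\{i:c_i\in I_m\}$ of $W$ can only shrink in the first case and only grow in the second, so they stabilize. From then on the $I_m$ differ only within a convex set containing no $c_i$, and such a set meets at most two summands. For $i<j$, every cut includes $C_i$ or misses $C_j$. Hence infinitely many $I_m$ differ only within a single $C_i\setminus\{c_i\}$. Their traces on $C_i$ contradict the induction hypothesis. ∎

**Claim 2.2.** *If $\operatorname{Hdeg}C>k+2$, then $C$ has subchains $C_0<C_1<\cdots$, each of degree $>k$.*

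**Proof.** Call a chain *small* if it is a finite sum of chains of degree $\le k$. Put $x\sim y$ if the closed interval between them is small. This is an equivalence relation with convex classes.

Let $x$ belong to a class $E$. A well ordered cofinal sequence divides $E_{\ge x}$ into small pieces, so $\operatorname{Hdeg}E_{\ge x}\le k+1$. Symmetrically, $\operatorname{Hdeg}E_{<x}\le k+1$. If $C/{\sim}$ were inversely well ordered, these half-classes would witness $\operatorname{Hdeg}C\le k+2$. So there are pairwise inequivalent points $x_0<x_1<\cdots$. Take $C_i=[x_i,x_{i+1})$. ∎

**Lemma 2.3.** *Let $f$ colour the pairs $x<y$ of a chain $C$ by elements of a finite semigroup $S$, with $f(x,z)=f(x,y)f(y,z)$ for $x<y<z$. If $\operatorname{Hdeg}C>2|S|+1$, there is an increasing sequence $(z_i)_{i\in\mathbb Z}$ with $f(z_i,z_{i+1})$ constant.*

**Proof.** Suppose there is none. A set is *homogeneous* if all its pairs have one colour. For an infinite set this colour is idempotent. We prove the following by induction on $k$; for $k=|S|$ it is absurd.

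> Every subchain of degree $>2k+1$ contains a homogeneous set of type $\omega$ and one of type $\omega^*$, each having a colour $e$ with $|eSe|\le|S|-k$.

For $k=0$ the subchain is neither well ordered nor inversely well ordered, and Ramsey's theorem applies.

Given a subchain of degree $>2k+3$, take in it $C_0<C_1<\cdots$ of degree $>2k+1$, by 2.2. By induction each $C_i$ contains a homogeneous set $x_i^0>x_i^1>\cdots$ whose colour satisfies the bound for $k$. Passing to a subsequence, we may assume that these sets have the same colour $e$, and that $\{x_i^1:i<\omega\}$ is homogeneous, of colour $e'$. Then
$$e'=f(x_0^1,x_0^0)\,f(x_0^0,x_1^2)\,f(x_1^2,x_1^1)\in eSe,$$
so $e'Se'\subseteq eSe$. Equality would give $e\in e'Se'$, hence $e=ee'=e'$. But then
$$\cdots<x_0^3<x_0^2<x_0^1<x_1^1<x_2^1<\cdots$$
would be a sequence of the excluded kind. So $|e'Se'|\le|S|-k-1$. For type $\omega^*$, reverse both the order and the multiplication. ∎

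## 3. Wild trees

In §§3 and 4 we assume that $\varphi(x,X,\bar P)$ defines a choice function on $T$. Let $\chi(\bar P)$ be the monadic statement saying so, and fix $n$ such that $n$-theories decide both $\varphi$ and $\chi$. Subsets of $T$, including $T$ itself, are regarded as structures with the induced order and the traces of $\bar P$.

**Claim 3.1.** *No structure $M\equiv_n T$ has a nontrivial automorphism.*

**Proof.** Since $M$ satisfies $\chi$, the formula $\varphi$ would choose a point from the set of moved points. That set is invariant, so the chosen point would be fixed. ∎

**Theorem 3.2.** *$T$ is tame.*

**Proof.** Suppose distinct cones $U,U'$ with the same base $A$ are $n$-equivalent. By 1.2, $T$ is the sum of $U$, $U'$ and the rest, under the rule that $A$ lies below both cones. Replace $U'$ by a copy of $U$. The result is $n$-equivalent to $T$ and has an automorphism exchanging the copies, contrary to 3.1. So the number of $n$-theories bounds the number of cones with a given base.

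Next let $S$ be the set of $n$-theories of structures with predicates $\bar P,B$. Define the product of two structures as their sum in which the $B$-points of the first lie below all of the second. This is associative, and by 1.6 it makes $S$ a finite semigroup.

Let $B$ be a branch. For $a<b$ in $B$ put
$$f(a,b)=\operatorname{Th}^n(T_{\ge a}\setminus T_{\ge b},\,B).$$
Then $f(a,c)=f(a,b)f(b,c)$. If $\operatorname{Hdeg}B>2|S|+1$, Lemma 2.3 gives $(z_i)_{i\in\mathbb Z}$ such that the slices $K_i=(T_{\ge z_i}\setminus T_{\ge z_{i+1}},B)$ are all $n$-equivalent.

Now $T$ is the sum of the slices and the remainder $R$. Let $R^-$ and $R^+$ be auxiliary predicates on $R$ for the points below all $z_i$ and above all $z_i$, respectively. The rule puts $R^-$ below every slice, and $B\cap K_i$ below $R^+$ and below every $K_j$ with $j>i$. Replace each slice by a copy of $K_0$. Shifting the copies and fixing $R$ is an automorphism, contrary to 3.1. Hence every branch has degree $\le2|S|+1$. ∎

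## 4. Trees that embed the binary tree

Here we shall build a set from which $\varphi$ chooses two points. We need two combinatorial facts.

**Lemma 4.1.** *Let $V$ be a monoid of maps of a finite set $H$ into itself, each having a fixed point. Let $e\in V$ fix $g$. Suppose that for each $h\in H$ there are $p,q\in V$ with $e=pq$ and $qg=h$. Then $g$ is the only fixed point of $e$.*

**Proof.** Take a counterexample with $|H|$ least. Replacing $e$ by a power, assume that $e$ is idempotent. Then $eH$ is its set of fixed points, and $|eH|\ge2$. The hypotheses pass to quotients, so minimality gives:

$(*)$ Every $V$-invariant equivalence relation other than equality has $eH$ inside one class.

Choose a nonconstant $w\in Ve$ whose image $W$ is as small as possible, and fix $a\ne b$ in $W$. Let $\preceq$ be the reflexive transitive closure of $\{(ua,ub):u\in V\}$. This is a $V$-invariant preorder.

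*We claim that $x\preceq y$ for all $x,y\in eH$.* By $(*)$, applied to the equivalence generated by $\preceq$, some path of successively comparable points joins $g$ to another point of $eH$. Applying $e$ to this path, we find $x\in eH\setminus\{g\}$ comparable with $g$. Say $g\preceq x$; the other case is dual. Write $e=pq$ with $qg$ maximal in the preorder. Then $qg\preceq qx$ forces $qx\preceq qg$, and applying $p$ gives $x\preceq g$. Thus the equivalence ${\preceq}\cap{\succeq}$ is not equality, and $(*)$ proves the claim.

Let $c\in W$. Since $w(eH)=W$, there are $x,y\in eH$ with $wx=c\ne wy$. Following a path that witnesses $x\preceq y$, we find $u\in V$ with $wua=c\ne wub$. Then $wuw\in Ve$ is nonconstant and has image inside $W$. By the choice of $w$, the map $wu$ permutes $W$, and it sends $a$ to $c$.

The permutations of $W$ induced by members of $wV$ therefore form a transitive group. By orbit counting, its elements have on average one fixed point. The identity has more, so some element has none. A member of $wV$ inducing that element has image $W$, and hence no fixed point in $H$. This is a contradiction. ∎

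A *fork* at $x$ is a triple $(x,x_0,x_1)$ with $x_0,x_1$ incomparable and above $x$.

**Claim 4.2.** *If a tree has a perfect subset and its forks are finitely coloured, there are points $t_s$ ($s\in2^{<\omega}$) such that all $(t_s,t_{s0},t_{s1})$ are forks of one colour.*

**Proof.** Choose a perfect $D$ whose forks use the fewest colours, and let $\gamma$ be one of these colours. Let $D'$ consist of the points of $D$ at which $D$ has no fork of colour $\gamma$. If $D'$ met $T_{\ge x}$ for every $x\in D$, it would be perfect and use fewer colours. So choose $t_\emptyset\in D$ with $D'\cap T_{\ge t_\emptyset}=\emptyset$, and continue upwards by forks of colour $\gamma$ in $D$. ∎

**Theorem 4.3.** *$T$ does not embed $2^{<\omega}$.*

**Proof.** Suppose it does. The *body* of a fork $(x,x_0,x_1)$ is $T_{\ge x}\setminus(T_{\ge x_0}\cup T_{\ge x_1})$, with auxiliary predicates $Q_c=\{y:y<x_c\}$ for $c=0,1$. Colour the fork by the $(n+1)$-theories of its body and of $T_{\ge x}$, and take $(t_s)$ from 4.2. Put $U=T_{\ge t_\emptyset}$, and let $K$ be the body of $(t_\emptyset,t_0,t_1)$.

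Call a structure $(M,\bar P,X)$ *admissible* if $(M,\bar P)\equiv_{n+1}U$ and $X\ne\emptyset$. The points of $X$ are *marked*, and the *type* of the structure is $\operatorname{Th}^{n+1}(M,\bar P,X)$. Let $T[M]$ be the result of replacing the cone $U$ by $M$. By 1.6, $T[M]$ satisfies $\chi$ whenever $M$ is admissible.

*Step 1: two operations.* For admissible $M_0,M_1$, let $M_0*M_1$ be the sum of $K$ (unmarked), $M_0$ and $M_1$, with $Q_c$ below $M_c$. It is admissible, because $U$ is the same sum of $K$, $T_{\ge t_0}$ and $T_{\ge t_1}$.

For admissible $N$, let $(0,N)$ denote the operation $M\mapsto M*N$, and let $(1,N)$ denote $M\mapsto N*M$. A *context* is a composition
$$v=(c_1,N_1)\cdots(c_k,N_k),$$
with the first operation outermost. Write $v[M]$ for its value at $M$.

If $k\ge1$, extend the sequence $(c_i,N_i)$ periodically. Let $R$ be the set, possibly empty, of points of $T$ above all the $t_{c_1\dots c_i}$. Define $v^\omega$ as the sum of copies $K_1,K_2,\dots$ of $K$, the structures $N_1,N_2,\dots$, and $R$ (unmarked), under the following rule:

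- the $Q_{1-c_i}$-points of $K_i$ lie below $N_i$;
- the $Q_{c_i}$-points of $K_i$ lie below $R$, and below $K_j$ and $N_j$ for all $j>i$.

Under the same rule, $U$ is the sum of the bodies along $c_1c_2\dots$, the cones branching off this path, and $R$. So $v^\omega$ is admissible. Shifting by one period gives
$$v[v^\omega]\cong v^\omega.\tag{1}$$

By 1.6, the types of $M_0*M_1$ and $v^\omega$ depend only on the types of their ingredients and on the directions $c_i$. Fix a minimal nonempty set $H$ of types closed under these operations. From now on we use only admissible structures with types in $H$, also inside contexts. The contexts induce a monoid $V$ of maps of $H$, and by (1) each of these maps has a fixed point.

*Step 2: covering.* Say that $G$ *covers* $M$ if, for every marked $x\in M$, we can write $M\cong v[G]$ with $v$ nonempty and $x$ in the displayed copy of $G$. We claim that any $G$ covers structures of every type in $H$.

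Certainly $G$ covers $G*G$. If it covers $M_0$ and $M_1$, it covers $M_0*M_1$. Suppose it covers every $N_i$ in a nonempty context $v$. A marked point of $v^\omega$ lies in some $N_i$. By (1),
$$v^\omega\cong p\,(c_i,N_i)\,q\,[v^\omega]=p\,(1-c_i,\,q[v^\omega])\,[N_i]$$
for suitable contexts $p,q$, where the displayed $N_i$ is the copy containing that point. So $G$ covers $v^\omega$. The types of the structures covered by $G$ thus form a nonempty closed subset of $H$, and minimality proves the claim.

*Step 3: two chosen points.* Let $r=|H|$, and let $m$ be the number of $n$-theories of marked structures with a distinguished point. By Step 2 there are $G_0,\dots,G_{rm}$, each covering the next, whose types run cyclically through $H$.

In $T[G_{rm}]$ the formula $\varphi$ chooses a point $x$ from the set of marked points. Applying the definition of covering repeatedly, we may identify the structures so that
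$$x\in G_0\subseteq G_1\subseteq\dots\subseteq G_{rm},\qquad G_l=v_l[G_{l-1}],$$
with each $v_l$ nonempty. Among the $m+1$ indices divisible by $r$ there are $i<j$ with $(G_i,x)\equiv_n(G_j,x)$.

Put $v=v_j\cdots v_{i+1}$, so that $G_j=v[G_i]$. This context fixes the type $g$ of $G_i$, and its right factors $v_l\cdots v_{i+1}$ send $g$ to every element of $H$. By 4.1, $g$ is its only fixed point. By (1), $C=v^\omega$ therefore has type $g$.

Since $C\equiv_{n+1}G_i$, there is a marked $y\in C$ with $(C,y)\equiv_n(G_i,x)$. Being marked, $y$ lies outside $R$, so its shift $y'$ by one period differs from $y$. Moreover
$$(C,y')\cong(v[C],y)\equiv_n(v[G_i],x)=(G_j,x)\equiv_n(G_i,x).$$

Replace $G_i$ by $C$ inside $T[G_{rm}]$. By 1.6 the resulting structure satisfies $\chi$, and yet $\varphi$ chooses both $y$ and $y'$ from its set of marked points. This is a contradiction. ∎

**Remark 4.4.** Neither of the following observations is used below.

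(a) The summand $R$ matters. Add to $2^{<\omega}$ a point above each eventually periodic branch. The cones at finite nodes are all isomorphic, but monadic logic can tell which branches have an added point. The reduction to the binary tree in Theorem 1.15 of the arXiv version of [LiSh] does not record this information. This is one reason for arguing directly in $T$.

(b) Let $T=2^{<\omega}$, with the set of words ending in $0$ as its only parameter. Take $t_\emptyset=\emptyset$ and $t_{sc}=t_sc1$. Admit only the structures generated by the two operations from $T$ with one marked point. Each is a copy of $T$ in which the downward closure of the marked set has countably many infinite branches. Steps 1–3 apply $\varphi$ only to these sets, so no formula chooses even from all such *thin* sets. This was conjectured in [BS]; we know of no earlier proof.

## 5. Tame trees

We now drop the assumption that $T$ has a definable choice function.

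**Claim 5.1.** *If $T$ has no perfect subset, each cone $U$ can be given a branch $B_U$ and an ordinal rank so that all components of $U\setminus B_U$ have smaller rank than $U$.*

**Proof.** At stage $\alpha$, give rank $\alpha$ to each unranked cone having a branch whose removal leaves only components ranked earlier, and choose such a branch. Call a cone *bad* if it is never ranked. Removing any branch from a bad cone leaves a bad component.

Let $D$ be the set of $z$ such that $T_{\ge z}$ includes a bad cone. Every bad cone $U$ meets $D$. Indeed, remove a branch from $U$; by 1.2(a) and (c), some point of that branch lies below a remaining bad component.

Suppose a bad cone exists. Then $D$ is nonempty and not perfect, so $D\cap T_{\ge z}$ is a chain for some $z\in D$. Take a bad $U\subseteq T_{\ge z}$ and a branch of $U$ including $D\cap U$. Its removal leaves a bad cone disjoint from $D$, a contradiction. ∎

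**Lemma 5.2.** *A tame tree $T$ that does not embed $2^{<\omega}$ has a well ordering that is first-order definable from $<$ and finitely many subsets of $T$.*

**Proof.** Let $d,k$ witness tameness. The at most $d$ components of $T$ can be named by parameters and ordered one after another, so assume that $T$ is a cone.

Take the branches $B_U$ from 5.1, and call the components of $U\setminus B_U$ the *children* of $U$. Let $\Gamma$ consist of $T$, its children, their children, and so on. Since ranks decrease, the members of $\Gamma$ containing a given point form a finite descending sequence. Hence the $B_U$ with $U\in\Gamma$ partition $T$.

*Step 1: the order.* Let $U\in\Gamma$. Well order the cuts of $B_U$ by a labelling $\lambda_U$ from 2.1. For $x\in U$ put $I_U(x)=\{b\in B_U:b\le x\}$. This cut is constant on each child $V$, and its union with the base of $U$ is the base of $V$. We can therefore give the children numbers $\ell(V)\in\{1,\dots,d\}$ so that children with the same cut get different numbers.

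The *key* of $x$ in $U$ is $(I_U(x),0)$ if $x\in B_U$, and $(I_U(x),\ell(V))$ if $x$ lies in the child $V$. Keys are well ordered lexicographically. Two distinct points have the same key exactly when they lie in the same child. Define
$$x\sqsubset y\iff\text{some }U\in\Gamma\text{ contains both points and gives }x\text{ the smaller key}.$$
Two distinct points get different keys only in the last member of $\Gamma$ containing both. So on each $U\in\Gamma$, the relation $\sqsubset$ is a well ordered sum of singletons and of its restrictions to the children. By induction on rank, it is a well order.

*Step 2: its definition.* We use the following parameters:

- the union $E$ of the $B_U$ with $U$ at even depth in $\Gamma$;
- for each $j\le2k$, the set of points labelled $j$ by the $\lambda_U$;
- for $1\le j\le d$, the union $L_j$ of the $B_V$ with $\ell(V)=j$.

Write $x\approx y$ if $x,y$ are comparable and the closed interval between them is contained in $E$ or disjoint from $E$. This holds exactly when $x,y$ lie on the same $B_U$. Indeed, each $B_U$ is convex, while by 1.2 an interval running from $B_U$ into a child $V$ meets $B_V$.

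Thus any $b\in B_U$ defines $B_U$ as its $\approx$-class, and $U$ as the upward closure of that class. With the labels, it also defines the comparison of $I_U(x)$ and $I_U(y)$.

Finally, let $x$ lie in a child $V$ of $U$. The points $z\le x$ in $B_V$ are exactly the points $z\le x$ in $U\setminus B_U$ such that every $z'\le z$ in $U\setminus B_U$ satisfies $z'\approx z$. Such points exist, and the set $L_j$ containing them gives $\ell(V)$. So the comparison of keys in $U$ is a first-order condition on $b,x,y$. Quantifying over $b$ defines $\sqsubset$. ∎

Combining 3.2, 4.3 and 5.2, we obtain the theorem of the introduction.

**Theorem 5.3.** *For any tree $T$ the following are equivalent, where definability means monadic definability with parameters.*

(a) *$T$ has a definable choice function.*

(b) *$T$ is tame and does not embed $2^{<\omega}$.*

(c) *$T$ has a definable well ordering.*

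**Proof.** Theorems 3.2 and 4.3 give (a)⇒(b), and Lemma 5.2 gives (b)⇒(c). For (c)⇒(a), choose the least element. ∎
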